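\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defn}[subsubsection]{Definition}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb{A}}
\nc{\BG}{\mathbb{G}}
\nc{\Ve}{\mathbb{D}^{\on{Ve}}}
\nc{\CA}{\mathcal{A}}
\nc{\CK}{\mathcal{K}}
\nc{\CM}{\mathcal{M}}
\nc{\CN}{\mathcal{N}}
\nc{\CP}{\mathcal{P}}
\nc{\CQ}{\mathcal{Q}}
\nc{\CX}{\mathcal{X}}
\nc{\CY}{\mathcal{Y}}
\nc{\bC}{\mathbf{C}}
\nc{\bD}{\mathbf{D}}
\nc{\bE}{\mathbf{E}}
\nc{\sA}{\mathsf{A}}
\nc{\sB}{\mathsf{B}}
\nc{\sF}{\mathsf{F}}
\nc{\sG}{\mathsf{G}}
\nc{\sK}{\mathsf{K}}
\nc{\sT}{\mathsf{T}}
\nc{\Dmod}{\on{D-mod}}
\nc{\Hol}{\on{Hol}}
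\nc{\co}{{\on{co}}}
\nc{\cob}{{\on{co},\bullet}}
\nc{\psId}{\on{Ps-Id}}
\nc{\Funct}{\on{Funct}_{\on{cont}}}
\nc{\Nat}{\on{Nat}}
\nc{\Tr}{\on{Tr}}
\nc{\Id}{\on{Id}}
\nc{\id}{\on{id}}
\nc{\ins}{\on{ins}}
\nc{\ev}{\on{ev}}
\nc{\Vect}{\on{Vect}}
\nc{\Ch}{\on{Ch}}
\nc{\CMaps}{\mathcal{M}aps}
\nc{\sotimes}{\overset{!}\otimes}
\DeclareMathOperator*{\colim}{colim}

\title{Adjunctions and duality for kernels on arbitrary Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\section*{Introduction}

\ssec{The goals of this paper}

Gaitsgory's theorem in \cite{Ga} relates the right adjoint of a functor between categories of D-modules
to the Verdier dual of its kernel. We remove its hypotheses on the stacks and on the kernel, and we
prove the converse.

\sssec{}

Let $X_1$ and $X_2$ be schemes of finite type over a field $k$ of characteristic $0$. A continuous functor
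$\sF:\Dmod(X_1)\to\Dmod(X_2)$ has a kernel $\CQ\in\Dmod(X_1\times X_2)$ and a right adjoint $\sF^R$.
If $\sF^R$ is continuous, then by \cite[Theorem 1.3.4]{Ga} the kernel is coherent and
\begin{equation} \label{e:main}
\psId_{X_1}\circ\, \sF^R\simeq \sF_{X_2\to X_1,\Ve(\CQ)}.
\end{equation}
The right-hand side is the functor whose kernel is the Verdier dual of $\CQ$. On the left, $\psId_X$ is
Drinfeld's pseudo-identity functor, with kernel $(\Delta_X)_!(k_X)$.

\sssec{}

For algebraic stacks, \eqref{e:main} is proved in \cite[Theorems 6.3.2 and 7.4.2]{Ga} under three assumptions:
\begin{itemize}
\item both stacks are locally QCA, i.e., have affine automorphism groups;
\item both stacks are truncatable, which is a strong restriction in the non-quasi-compact case;
\item the kernel is coherent.
\end{itemize}

The first two assumptions make the categories compactly generated, and the proof relies on this.
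They also exclude natural examples. The stack of curves of genus one violates the first. Stacks of
$G$-bundles with principal level structure can violate the second: their categories of D-modules need
not even be dualizable \cite{Lev}. Higher stacks, such as the stack of perfect complexes, are not covered either.

\ssec{The results}

\sssec{}

Any stack $\CX$ has two categories of D-modules,
$$\Dmod(\CX)=\lim_{S\to\CX}\Dmod(S) \quad\text{and}\quad \Dmod(\CX)_\co=\colim_{S\to \CX}\Dmod(S).$$
Here $S$ runs over affine schemes, the limit is taken along $!$-pullbacks, and the colimit along direct images.
The second category agrees with the same-named category of \cite{Ga} whenever the latter is defined.
In particular, it equals $\Dmod(\CX)$ if $\CX$ is QCA (Proposition~\ref{p:compare}).

The kernel $(\Delta_\CX)_!(k_\CX)$ defines a functor $\psId_\CX:\Dmod(\CX)_\co\to\Dmod(\CX)$.

\sssec{} \label{sss:preview}

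Let $\CX_1$ and $\CX_2$ be \emph{arbitrary} algebraic stacks locally of finite type over $k$, and let
$$\sF:\Dmod(\CX_1)_\co\to\Dmod(\CX_2)_\co$$
be an \emph{arbitrary} continuous functor, with kernel $\CQ$. Our main result, Theorem~\ref{t:main}, is that the
following conditions are equivalent:

\smallskip

\noindent(i) $\sF^R$ is continuous;

\noindent(ii) $\CQ$ is coherent and \eqref{e:main} holds;

\noindent(iii) $\psId_{\CX_1}\circ\,\sF^R$ is continuous.

\smallskip

Thus none of the three assumptions is needed. Moreover, \eqref{e:main} characterizes the functors that have a
continuous right adjoint. This last statement does not appear in \cite{Ga} even for schemes.

\sssec{}

The source $\CX_1$ may in fact be any higher Artin stack, with no condition on its diagonal.
The target may be any DG category $\bC$, once the dual kernel is suitably defined
(Theorem~\ref{t:Artin}). In this generality we prove (i) $\Rightarrow$ (ii) $\Leftrightarrow$ (iii).
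We prove (iii) $\Rightarrow$ (i) when $\bC$ is dualizable, as well as in the situation of Sect.~\ref{sss:preview}.

\sssec{}

One would like to go further and show that $\psId_\CX$ is always conservative, which would give the converse
for every $\bC$. Both of these statements are false. In Theorem~\ref{t:example} we construct a non-zero object
killed by $\psId_\CX$ for the smooth toric stack
$$\CX=\bigcup_n\, \BA^n/\BG_m^{n-1}.$$
From it we obtain a category $\bC$ and a functor $\Dmod(\CX)_\co\to \bC$ that satisfies (ii) but not (i).

Two questions remain open. We do not know whether $\psId_\CX$ is conservative for every QCA stack. We also do not know
whether (iii) implies (i) for every \emph{higher} Artin stack $\CX_2$.

\ssec{The method, and earlier work}

\sssec{}

The category $\Dmod(\CX)_\co$ may have few compact objects. We show, however, that the direct image of a holonomic
complex from a scheme is always compact in it (Proposition~\ref{p:hol}). It follows that the kernel of the identity
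functor is compact on every smooth chart of $\CX$. This property replaces compact generation. It leads to
a single categorical theorem that also covers the non-quasi-compact case; compare \cite[Remark 7.4.5]{Ga}.

For the converse, the point is that $\psId$ controls natural transformations \emph{out of} the identity functor.
This lets us lift the unit of the adjunction from $\sF^R$ to a continuous approximation of $\sF^R$.

\sssec{}

After \cite{Ga}, the closest work that we know of is \cite[Appendix B]{AGKRRV}, which deals with constructible sheaves.
There a kernel admitting a right adjoint kernel is shown to be constructible, and the adjoint is described
by means of Verdier duality. The device of restricting the kernel to a scheme in the source variable appears there.
In the QCA case, our coherence statement and Corollary~\ref{c:formula} are D-module analogs of those results.

The colimit definition of $\Dmod(\CX)_\co$ is Raskin's category $D^*$, see \cite{Ra}. The use of a single
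triangle identity in Proposition~\ref{p:unit} is an old trick of Par\'e, see \cite[Sect. IV.1, Exercise 4]{ML}.

\ssec{Contents}

Sect.~\ref{s:general} proves the adjunction formula and its converse for a class of abstract DG categories.
Sect.~\ref{s:Artin} shows that $\Dmod(\CX)_\co$ lies in this class for every Artin stack $\CX$.
Sect.~\ref{s:alg} specializes to algebraic stacks and proves the main theorem.
Sect.~\ref{s:example} contains the counterexample.

\ssec{Conventions and notation}

\sssec{}

Schemes are classical and of finite type over $k$. A \emph{prestack} is a presheaf of $\infty$-groupoids on affine
schemes. An \emph{Artin stack} is an \'etale sheaf that is Zariski-locally an $n$-Artin stack, locally of finite type,
for some $n$. No finiteness condition is imposed on its diagonal.

An \emph{algebraic stack} is an ordinary ($1$-truncated) Artin stack with quasi-compact and quasi-separated diagonal, as
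in \cite[Sect. 11]{DrGa1}. It is \emph{QCA} if it is quasi-compact and its automorphism groups are affine.

\sssec{}

DG categories are presentable, and we follow the conventions of \cite[Sect. 1]{DrGa2}.
We write $\Nat$ for the complex of natural transformations between two functors.

Let $\bD$ be compactly generated, and let $\sA:\bD\to\bC$ be exact but possibly discontinuous.
We write $\sA^{\on{cont}}$ for the ind-extension of $\sA|_{\bD^c}$. For continuous $\sB$, the map
$\sA^{\on{cont}}\to\sA$ induces an isomorphism $\Nat(\sB,\sA^{\on{cont}})\simeq\Nat(\sB,\sA)$.

\sssec{}

Our notation for D-modules is that of \cite{Ga}. Thus $g_\bullet$ is the de Rham direct image, and $g^\bullet$, $g_!$
are the partially defined left adjoints of $g_\bullet$, $g^!$. If $g$ is smooth of relative dimension $d$, then
$g^\bullet=g^![-2d]$. For a scheme $S$, Verdier duality identifies $\Dmod(S)$ with its dual, and $g_\bullet$ with the dual
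of $g^!$.

\section{A general framework} \label{s:general}

\ssec{Compact kernels and their duals}

\sssec{}

Let $\bD$ be a compactly generated DG category and $\bC$ any DG category. Then
$\Funct(\bD,\bC)\simeq\bD^\vee\otimes\bC$. Let $\Tr:\Funct(\bD,\bD)\to\Vect$ be the evaluation functor of the
duality between $\bD$ and $\bD^\vee$. By duality, we have an equivalence
\begin{equation} \label{e:functionals}
\Funct(\bC,\bD)\overset{\sim}\longrightarrow\Funct\bigl(\Funct(\bD,\bC),\Vect\bigr),\qquad \sB\mapsto\Tr(\sB\circ -).
\end{equation}

Suppose that $\sT:\bD\to\bC$ has a \emph{compact kernel}, i.e., is a compact object of $\Funct(\bD,\bC)$.
By \eqref{e:functionals} there is a unique continuous functor $\sT^\dagger:\bC\to\bD$ such that
\begin{equation} \label{e:dagger}
\Nat(\sT,\sK)\simeq\Tr(\sT^\dagger\circ\sK),\qquad \sK\in\Funct(\bD,\bC).
\end{equation}
The Yoneda lemma then gives
\begin{equation} \label{e:Yoneda}
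\Nat(\sT^\dagger,\sB)\simeq\Tr(\sB\circ\sT),\qquad \sB\in\Funct(\bC,\bD).
\end{equation}

If $\bC$ is compactly generated too, the kernel of $\sT^\dagger$ is the compact object dual to the kernel of $\sT$.
For D-modules on schemes, it is the Verdier dual.

\begin{lem} \label{l:dagger}
Let $\sT:\bD\to\bC$ have a compact kernel.

\smallskip

\noindent{\em(a)} Let $\bD'$ be compactly generated, and let $\phi:\bD'\to\bD$ be a continuous functor with a left adjoint
$\phi^L$. Then $\sT\circ\phi$ has a compact kernel, and $(\sT\circ\phi)^\dagger\simeq\phi^L\circ\sT^\dagger$.

\smallskip

\noindent{\em(b)} Let $\psi:\bC\to\bC'$ have a continuous right adjoint $\psi^R$. Then $\psi\circ\sT$ has a compact kernel, and
$(\psi\circ\sT)^\dagger\simeq\sT^\dagger\circ\psi^R$.
\end{lem}

\begin{proof}
We have
\begin{align*}
\Nat(\sT\phi,\sK)&\simeq\Nat(\sT,\sK\phi^L)\simeq\Tr(\sT^\dagger\sK\phi^L)\simeq\Tr(\phi^L\sT^\dagger\sK),\\
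\Nat(\psi\sT,\sK)&\simeq\Nat(\sT,\psi^R\sK)\simeq\Tr(\sT^\dagger\psi^R\sK).
\end{align*}
In both lines the last term is continuous in $\sK$.
\end{proof}

\sssec{} \label{sss:coherence}

Both parts of the lemma express one fact: the Yoneda embedding $(\bE^c)^{\on{op}}\to\Funct(\bE,\Vect)$
is natural with respect to functors $\bE\to\bE'$ that have continuous right adjoints. Hence the isomorphisms
of the lemma are compatible with compositions in a homotopy-coherent way.

\ssec{Locally smooth categories} \label{ss:loc smooth}

\sssec{}

Let $i\mapsto\bD_i$ be a small diagram of compactly generated categories and continuous functors. Assume that
every transition functor has a left adjoint. Set
$$\bD:=\colim_{i\in I}\bD_i,\qquad \widehat\bD:=\lim_{i\in I^{\on{op}}}\bD_i,$$
where the limit is formed along the left adjoints. Let $\ins_i:\bD_i\to\bD$ and $\ev_i:\widehat\bD\to\bD_i$ be the
tautological functors. We do not assume that $\bD$ is dualizable.

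\begin{defn}
A continuous functor $\sF:\bD\to\bC$ is \emph{locally compact} if every $\sF\circ\ins_i$ has a compact kernel.
The category $\bD$, with its presentation as a colimit, is \emph{locally smooth} if $\Id_\bD$ is locally compact.
\end{defn}

If $\sF$ is locally compact, Lemma~\ref{l:dagger}(a) and Sect.~\ref{sss:coherence} yield a continuous functor
$$\sF^\dagger:\bC\to\widehat\bD,\qquad \ev_i\circ\,\sF^\dagger=(\sF\circ\ins_i)^\dagger.$$
For locally smooth $\bD$ we put $\psId:=(\Id_\bD)^\dagger$. So, for continuous $\sK':\bD_i\to\bD$,
\begin{equation} \label{e:psid}
\Nat(\ins_i,\sK')\simeq\Tr(\ev_i\circ\psId\circ\,\sK').
\end{equation}

When $I$ is a point, we recover smooth categories and their pseudo-identity functors, as in
\cite[Sects. 5.2 and 5.3]{Ga}.

\sssec{The comparison map} \label{sss:kappa}

Let $\bD$ be locally smooth and let $\sF$ be locally compact. The maps
$$\Nat(\ins_i,\sK')\to\Nat(\sF\circ\ins_i,\sF\circ\sK')$$
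define, via \eqref{e:functionals} and \eqref{e:dagger}, a natural transformation $\theta:\psId\to\sF^\dagger\circ\sF$.
Combining it with the counit of the adjunction, we obtain
$$\kappa:\psId\circ\,\sF^R\to\sF^\dagger\circ\sF\circ\sF^R\to\sF^\dagger.$$
Here $\sF^R$ may be discontinuous.

\begin{lem} \label{l:kappa}
Let $\sK:\bD_i\to\bC$ and $\sK':\bD_i\to\bD$ be continuous, and let $a:\sK'\to\sF^R\circ\sK$ be a natural transformation.
Then the map
$$\Tr(\ev_i\circ\psId\circ\,\sK')\to\Tr(\ev_i\circ\,\sF^\dagger\circ\sK)$$
induced by $a$ and $\kappa$ identifies with
$$\Nat(\ins_i,\sK')\overset{a}\to\Nat(\ins_i,\sF^R\circ\sK)\simeq\Nat(\sF\circ\ins_i,\sK).$$
\end{lem}

\begin{proof}
Let $a':\sF\sK'\to\sK$ be adjoint to $a$. By naturality of $\theta$, the first map is induced by $\theta$ followed by $a'$.
So it sends $\eta:\ins_i\to\sK'$ to $a'\circ\sF(\eta)$, as does the second map.
\end{proof}

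\ssec{The theorem for DG categories}

\begin{thm} \label{t:general}
Let $\bD$ be locally smooth, and let $\sF:\bD\to\bC$ be a continuous functor.

\smallskip

\noindent{\em(a)} The functor $\psId\circ\,\sF^R$ is continuous if and only if $\sF$ is locally compact and
$\kappa:\psId\circ\,\sF^R\to\sF^\dagger$ is an isomorphism. In particular, this holds if $\sF^R$ is continuous.

\smallskip

\noindent{\em(b)} If $\bC$ is dualizable and $\psId\circ\,\sF^R$ is continuous, then $\sF^R$ is continuous.

\smallskip

\noindent{\em(c)} Suppose that $\bC$ is compactly generated and $\sF$ is locally compact. If $\kappa$ is an isomorphism on a set of
compact generators, then $\sF^R$ is continuous.
\end{thm}

\sssec{Proof of point (a)}

The ``if'' direction holds because $\sF^\dagger$ is continuous.

Assume that $\psId\circ\,\sF^R$ is continuous. Given $\sK\in\Funct(\bD_i,\bC)$, set $\sK':=(\sF^R\circ\sK)^{\on{cont}}$. The map
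$\psId\circ\,\sK'\to\psId\circ\,\sF^R\circ\sK$ is an isomorphism, since it is one on compact objects and both sides
are continuous. By \eqref{e:psid},
$$\Nat(\sF\circ\ins_i,\sK)\simeq\Nat(\ins_i,\sK')\simeq\Tr\bigl(\ev_i\circ(\psId\circ\,\sF^R)\circ\sK\bigr).$$
The right-hand side is continuous in $\sK$, so $\sF$ is locally compact.

Now apply Lemma~\ref{l:kappa} to $\sK'\to\sF^R\circ\sK$. It shows that $\ev_i(\kappa)$, a map between continuous
functors $\bC\to\bD_i$, becomes an isomorphism under \eqref{e:functionals}. Hence $\kappa$ is an isomorphism. \qed

\medskip

Points (b) and (c) rest on the next statement, which we will use again in Sect.~\ref{s:alg}.

\begin{prop} \label{p:unit}
Let $\bD$ be locally smooth and $\sF:\bD\to\bC$ locally compact. Suppose given a continuous functor $\sG:\bC\to\bD$ and a map
$e:\sG\to\sF^R$ such that the composite
$$\psId\circ\,\sG\overset{e}\to\psId\circ\,\sF^R\overset{\kappa}\to\sF^\dagger$$
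is an isomorphism. Then $\sF^R$ is a retract of $\sG$, and hence is continuous.
\end{prop}

\begin{proof}
Let $\epsilon:\sF\sG\to\Id_\bC$ be adjoint to $e$. Consider the map
\begin{equation} \label{e:unit}
\Nat(\Id_\bD,\sG\sF)\to\Nat(\sF,\sF),\qquad \eta\mapsto(\epsilon\sF)\circ(\sF\eta).
\end{equation}
All the functors here are continuous, and $\bD$ is the colimit of the $\bD_i$. So \eqref{e:unit} is the limit of the maps
$$\Nat(\ins_i,\sG\sF\ins_i)\to\Nat(\sF\ins_i,\sF\ins_i).$$
These are isomorphisms by the hypothesis and Lemma~\ref{l:kappa}, applied to $\sK=\sF\ins_i$ and $\sK'=\sG\sK$.
Hence there exists $\eta:\Id_\bD\to\sG\sF$ with $(\epsilon\sF)\circ(\sF\eta)\simeq\id_\sF$.

Let $c:\sF\sF^R\to\Id_\bC$ be the counit, and put $s:=(\sG c)\circ(\eta\sF^R):\sF^R\to\sG$.
The endomorphism $e\circ s$ of $\sF^R$ is adjoint to
$$\epsilon\circ(\sF\sG c)\circ(\sF\eta\sF^R)\simeq c\circ(\epsilon\sF\sF^R)\circ(\sF\eta\sF^R)\simeq c.$$
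So $e\circ s$ is the identity.
\end{proof}

\sssec{Proof of points (b) and (c)}

For (c), take $\sG:=(\sF^R)^{\on{cont}}$. Then $\psId\circ\,\sG\to\sF^\dagger$ is a map of continuous functors
and is an isomorphism on generators. So Proposition~\ref{p:unit} applies.

For (b), recall that a dualizable category is a retract of a compactly generated one \cite[Proposition D.7.3.1]{SAG}.
So there are continuous functors $u:\bC\to\bC'$ and $v:\bC'\to\bC$ with $v\circ u\simeq\Id_\bC$ and $\bC'$ compactly generated.
Take
$$e:\sG:=(\sF^R\circ v)^{\on{cont}}\circ u\to\sF^R\circ v\circ u\simeq\sF^R.$$
Since $\psId\circ\,\sF^R\circ v$ is continuous, $\psId(e)$ is an isomorphism. By (a), $\sF$ is locally compact and
$\kappa$ is an isomorphism. So Proposition~\ref{p:unit} applies again. \qed

\section{D-modules on Artin stacks} \label{s:Artin}

\ssec{The two categories of D-modules: recollections}

\sssec{}

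For a prestack $\CY$, set
$$\Dmod(\CY)_\co:=\colim_{g:S\to\CY}\Dmod(S),$$
where $S$ runs over affine schemes and the transition functors are direct images.
Let $g_\cob:\Dmod(S)\to\Dmod(\CY)_\co$ be the tautological functor. The assignment $\CY\mapsto\Dmod(\CY)_\co$ commutes with
colimits of prestacks. In particular, for an affine scheme $Z$ we have
$$\Dmod(Z)\otimes\Dmod(\CY)_\co\simeq\Dmod(Z\times\CY)_\co.$$

For any DG category $\bC$, Verdier duality on schemes gives
\begin{equation} \label{e:functors out}
\Funct(\Dmod(\CY)_\co,\bC)\simeq\lim_{S\to\CY}\bigl(\Dmod(S)\otimes\bC\bigr),
\end{equation}
with the limit taken along $!$-pullbacks. Since $\Dmod(S)\otimes-$ commutes with limits, it follows that
$$\Dmod(\CY_1\times\CY_2)\simeq\Funct(\Dmod(\CY_2)_\co,\Dmod(\CY_1)).$$
We write this equivalence as $\CP\mapsto\sF_{\CY_2\to\CY_1,\CP}$.

\begin{lem} \label{l:descent}
For any $\bC$, the presheaf $S\mapsto\Dmod(S)\otimes\bC$ on schemes satisfies \'etale descent.
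\end{lem}

\begin{proof}
An \'etale cover is refined by a Zariski cover of a finite surjective cover. So it suffices to treat Zariski covers and
finite surjections. For $\bC=\Vect$ both cases are known, see \cite[Sect. 3.2]{Crys}.

Zariski descent follows from base change and the Mayer--Vietoris triangle. These involve only continuous functors,
so they persist after tensoring with $\bC$.

For a finite surjection, the $!$-pullbacks in the \v{C}ech nerve have left adjoints, both before and after tensoring with $\bC$.
So the limit equals the colimit along these left adjoints \cite[Proposition 1.7.5]{DrGa2}, and colimits commute with $-\otimes\bC$.
\end{proof}

In particular, $\Dmod(S)_\co\simeq\Dmod(S)$ for every scheme $S$.

\sssec{Charts}

Let $\CX$ be an Artin stack. A \emph{chart} is a smooth map $f:Z\to\CX$ from an affine scheme. Let $\Ch(\CX)$ be the category
of charts and smooth maps between them over $\CX$.

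The value of an \'etale sheaf on $\CX$ is the limit of its values on charts. This is shown in \cite[Sect. 11.2]{IndCoh} for
ind-coherent sheaves, by an argument that uses only descent. From \eqref{e:functors out} and Lemma~\ref{l:descent} we get
\begin{equation} \label{e:charts}
\Dmod(\CX)_\co\simeq\colim_{Z\in\Ch(\CX)}\Dmod(Z),\qquad \Dmod(\CX)\simeq\lim_{Z\in\Ch(\CX)^{\on{op}}}\Dmod(Z).
\end{equation}
Since all maps are smooth, we may form the limit along $\bullet$-pullbacks, and we do so. These are the left adjoints of the
transition functors in the colimit. We are thus in the setting of Sect.~\ref{ss:loc smooth}, with
$$\bD=\Dmod(\CX)_\co,\qquad\widehat\bD=\Dmod(\CX),\qquad\ins_Z=f_\cob,\qquad\ev_Z=f^\bullet.$$

An object of $\Dmod(\CX)$ is \emph{coherent} if its pullback to every chart is compact. The Verdier dual of a coherent
object is defined by the rule $f^\bullet\circ\Ve=\Ve\circ f^!$. The constant sheaf $k_\CX$ is defined by $f^\bullet(k_\CX)=k_Z$.

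\ssec{Compactness of holonomic objects}

The geometric input to our theorem is the following.

\begin{prop} \label{p:hol}
Let $\CY$ be any prestack, $g:S\to\CY$ a map from an affine scheme, and $\CM\in\Dmod(S)$ a bounded holonomic complex.
Then $g_\cob(\CM)$ is compact in $\Dmod(\CY)_\co$.
\end{prop}

\begin{proof}
Let $\Hol(S)\subset\Dmod(S)$ be the ind-completion of the category of bounded holonomic complexes.
The embedding $\iota_S$ preserves compactness, so its right adjoint $\rho_S$ is continuous.

Let $h:S\to S'$ be a map of affine schemes. The functor $h_\bullet$ preserves bounded holonomic complexes.
We claim that the resulting map
\begin{equation} \label{e:BC}
h_\bullet\circ\rho_S\to\rho_{S'}\circ h_\bullet
\end{equation}
is an isomorphism. Indeed, let $\CM'\in\Hol(S')^c$. The partially defined left adjoint $h^\bullet$ is defined on $\CM'$, and its value
$\Ve h^!\Ve(\CM')$ is holonomic. So for any $\CN\in\Dmod(S)$,
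$$\CMaps(\CM',h_\bullet\rho_S\CN)\simeq\CMaps(h^\bullet\CM',\rho_S\CN)\simeq\CMaps(h^\bullet\CM',\CN)\simeq\CMaps(\CM',h_\bullet\CN).$$
This proves the claim.

Set $\Hol(\CY)_\co:=\colim_{S\to\CY}\Hol(S)$. Since \eqref{e:BC} is an isomorphism, the adjoint pairs $(\iota_S,\rho_S)$
induce an adjoint pair of \emph{continuous} functors
$$\iota:\Hol(\CY)_\co\rightleftarrows\Dmod(\CY)_\co:\rho.$$
(Apply $\Funct(-,\bE)$ for variable $\bE$, and use the corresponding statement for limits, \cite[Corollary 4.7.4.18]{HA}.)
Hence $\iota$ preserves compactness.

In the diagram $S\mapsto\Hol(S)$ the transition functors preserve compactness, so they have continuous right adjoints.
By \cite[Proposition 1.7.5]{DrGa2}, the functor $\Hol(S)\to\Hol(\CY)_\co$ then has a continuous right adjoint too, and so preserves compactness.
Its composite with $\iota$ sends $\CM$ to $g_\cob(\CM)$.
\end{proof}

\ssec{The theorem for Artin stacks}

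\begin{prop} \label{p:psid}
For any Artin stack $\CX$, the category $\Dmod(\CX)_\co$ with the presentation \eqref{e:charts} is locally smooth.
The object $(\Delta_\CX)_!(k_\CX)$ is defined, and it is the kernel of the functor
$$\Id^\dagger:\Dmod(\CX)_\co\to\Dmod(\CX).$$
\end{prop}

\begin{proof}
Let $f:Z\to\CX$ be a chart with graph $\gamma:Z\to Z\times\CX$. The kernel of $f_\cob$ is
$$(\Id\otimes f_\cob)\bigl((\Delta_Z)_\bullet\,\omega_Z\bigr)\simeq\gamma_\cob(\omega_Z)\in\Dmod(Z\times\CX)_\co.$$
It is compact by Proposition~\ref{p:hol}. This proves local smoothness.

Let $\CK\in\Dmod(\CX\times\CX)$, and let $\sB$ be the functor with kernel $\CK$. By \eqref{e:Yoneda},
$$\Nat(\Id^\dagger,\sB)\simeq\lim_Z\,\Nat\bigl((f_\cob)^\dagger,f^\bullet\circ\sB\bigr)\simeq\lim_Z\,\Tr(f^\bullet\circ\sB\circ f_\cob).$$
The functor $f^\bullet\circ\sB\circ f_\cob$ has kernel $(f\times f)^!(\CK)[-2d]$, where $d$ is the relative dimension of $f$.
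So its trace is $\Gamma_{\on{dR}}(Z,f^\bullet\Delta_\CX^!\CK)$.

For a map of charts $g:Z'\to Z$, the transition map between the traces is induced by the unit $\Id\to g_\bullet g^\bullet$.
It is therefore the pullback map in de Rham cohomology. We obtain
$$\Nat(\Id^\dagger,\sB)\simeq\lim_Z\,\CMaps(k_Z,f^\bullet\Delta_\CX^!\CK)\simeq\CMaps(k_\CX,\Delta_\CX^!\CK).$$
Thus the kernel of $\Id^\dagger$ has the universal property of $(\Delta_\CX)_!(k_\CX)$.
\end{proof}

\sssec{}

In other words, $\Id^\dagger=\psId_\CX$. Theorem~\ref{t:general} now gives:

\begin{thm} \label{t:Artin}
Let $\CX$ be any Artin stack, $\bC$ any DG category, and $\sF:\Dmod(\CX)_\co\to\bC$ a continuous functor.
Consider the following conditions:

\smallskip

\noindent{\em(i)} $\sF^R$ is continuous;

\noindent{\em(ii)} $\sF$ is locally compact and $\kappa:\psId_\CX\circ\,\sF^R\to\sF^\dagger$ is an isomorphism;

\noindent{\em(iii)} $\psId_\CX\circ\,\sF^R$ is continuous.

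\smallskip

\noindent Then {\em(i)} $\Rightarrow$ {\em(ii)} $\Leftrightarrow$ {\em(iii)}. If $\bC$ is dualizable, all three are equivalent.
\end{thm}

\section{The case of algebraic stacks} \label{s:alg}

\ssec{Additional properties of $\Dmod(\CX)_\co$}

\sssec{}

Let $\CX$ be an algebraic stack. A map $g:S\to\CX$ from an affine scheme is representable and quasi-compact. So $g_\bullet$ is
continuous and satisfies base change and the projection formula. The functors $g_\bullet$ assemble into a functor
$$\Pi_\CX:\Dmod(\CX)_\co\to\Dmod(\CX).$$
Its kernel is $(\Delta_\CX)_\bullet(\omega_\CX)$; in \cite{Ga} it is called $\psId_\CX^{\on{naive}}$.

The monoidal category $\Dmod(\CX)$ acts on $\Dmod(\CX)_\co$ by the rule
$$\CN\sotimes g_\cob(\CM)=g_\cob(g^!\CN\sotimes\CM),$$
and $\Pi_\CX$ is linear for this action.

\begin{prop} \label{p:compare}
Let $\CX$ be an algebraic stack.

\smallskip

\noindent{\em(a)} For a chart $f:Z\to\CX$, the functor $f_\cob$ has a left adjoint $f^\bullet_\co$. The natural map
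$f^\bullet\circ\Pi_\CX\to f^\bullet_\co$ is an isomorphism.

\smallskip

\noindent{\em(b)} If $\CX$ is QCA, then $\Pi_\CX$ is an equivalence.
\end{prop}

\begin{proof}
It suffices to prove the proposition under the following assumption:

\smallskip

\noindent$(*)$ $\Pi_W$ is an equivalence for every $W=S\times_\CX S'$ with $S$ and $S'$ affine.

\smallskip

\noindent Indeed, $(*)$ holds when $\CX$ is an algebraic space, since $W$ is then a scheme. For general $\CX$, the fiber product $W$ is a quasi-compact
algebraic space, so $(*)$ follows from (b) for algebraic spaces.

\medskip

\noindent\emph{Step 1.} We have $Z\simeq\colim_{S\to\CX}S\times_\CX Z$ as prestacks. By $(*)$, the functor $f_\cob$ is the colimit of the direct images
$$\Dmod(S\times_\CX Z)\to\Dmod(S).$$
These have left adjoints, which commute with the transition functors by smooth base change. As in the proof of
Proposition~\ref{p:hol}, we get a left adjoint $f^\bullet_\co$. On $g_\cob(\CM)$, the map $f^\bullet\circ\Pi_\CX\to f^\bullet_\co$ is the
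base change map, so it is an isomorphism. This proves (a).

\medskip

\noindent\emph{Step 2.} Let $\CX$ be QCA, and let $f$ be a surjective chart. We claim that $\omega_\CX$ lies in the essential image of $\Pi_\CX$.

By (a), $\Pi_\CX$ induces isomorphisms on maps into objects of the form $f_\cob(\CN)$. So it is fully faithful on the thick subcategory $\bE$ that these
objects generate. It identifies $\bE$ with the thick subcategory $\bE'\subset\Dmod(\CX)$ generated by the objects $f_\bullet(\CN)$.

The category $\bE'$ contains $g_\bullet(\CM)$ for every scheme $g:S\to\CX$ and every $\CM\in\Dmod(S)$. Indeed, $S$ has a finite stratification such that
$g$ lifts to $Z$ on a finite \'etale cover of each stratum. Then $\CM$ is a finite extension of direct summands of direct images from these covers.

By \cite[Proposition 9.2.3 and Sect. 10]{DrGa1}, a compact object of $\Dmod(\CX)$ is bounded and safe, and every such object is obtained from objects
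$g_\bullet(\CM)$ by finitely many cones. So $\Dmod(\CX)^c\subset\bE'$. Since $\Dmod(\CX)$ is compactly generated \cite[Theorem 8.1.1]{DrGa1},
$\omega_\CX$ is the colimit of a diagram in $\bE'$. Lift this diagram to $\bE$ and take its colimit. We obtain
$\widetilde\omega\in\Dmod(\CX)_\co$ with $\Pi_\CX(\widetilde\omega)\simeq\omega_\CX$.

\medskip

\noindent\emph{Step 3.} For $\CM,\CM'\in\Dmod(\CX)_\co$ there is a functorial isomorphism
$$\Pi_\CX(\CM)\sotimes\CM'\simeq\Pi_\CX(\CM')\sotimes\CM.$$
Indeed, by base change and the projection formula, both sides are assembled from the functors
$$\Dmod(S\times S')\to\Dmod(S\times_\CX S')\overset{(*)}\simeq\Dmod(S\times_\CX S')_\co\to\Dmod(\CX)_\co,$$
where the first arrow is $!$-pullback.

Taking $\CM'=\widetilde\omega$, we see that $\CN\mapsto\CN\sotimes\widetilde\omega$ is a left inverse of $\Pi_\CX$.
It is a right inverse because $\Pi_\CX$ is $\Dmod(\CX)$-linear.
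\end{proof}

\sssec{} \label{sss:opens}

An algebraic stack is, as a prestack, the filtered colimit of its quasi-compact open substacks $U$. So if $\CX$ is locally QCA, then
$$\Dmod(\CX)_\co\simeq\colim_U\Dmod(U),$$
with direct images as transition functors. For truncatable $\CX$ this is the category of \cite[Sect. 7.2.1]{Ga}.

\ssec{Statement and proof of the main theorem}

\sssec{}

Let $\CX_1$ be an Artin stack and $\CX_2$ an algebraic stack. For a continuous functor
$$\sF:\Dmod(\CX_1)_\co\to\Dmod(\CX_2)_\co,$$
let $\CQ_\sF\in\Dmod(\CX_1\times\CX_2)$ be the kernel of $\Pi_{\CX_2}\circ\sF$.

In the truncatable case, \cite[Sect. 7.3]{Ga} regards the kernel of $\sF$ as an object of $\Dmod(\CX_1)\otimes\Dmod(\CX_2)_\co$.
Its coherence and its Verdier dual, as defined there, are those of $\CQ_\sF$. So the next theorem contains \cite[Theorems 1.3.4, 6.3.2 and 7.4.2]{Ga}.

\begin{thm} \label{t:main}
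Let $\CX_1$ be any Artin stack, $\CX_2$ any algebraic stack, and $\sF:\Dmod(\CX_1)_\co\to\Dmod(\CX_2)_\co$ a continuous functor.
The following conditions are equivalent:

\smallskip

\noindent{\em(i)} $\sF^R$ is continuous;

\noindent{\em(ii)} $\CQ_\sF$ is coherent, and there is an isomorphism
$$\psId_{\CX_1}\circ\,\sF^R\simeq\sF_{\CX_2\to\CX_1,\Ve(\CQ_\sF)};$$

\noindent{\em(iii)} $\psId_{\CX_1}\circ\,\sF^R$ is continuous.

\smallskip

\noindent When they hold, $\kappa$ provides a canonical isomorphism in {\em(ii)}.
\end{thm}

We first match the abstract duality of Sect.~\ref{s:general} with Verdier duality.

\begin{lem} \label{l:Verdier}
If $\sF$ is locally compact, then $\CQ_\sF$ is coherent and the kernel of $\sF^\dagger$ is $\Ve(\CQ_\sF)$.
\end{lem}

\begin{proof}
Let $\CP$ be the kernel of $\sF^\dagger$. Let $f_i:Z_i\to\CX_i$ be charts of relative dimensions $d_i$. The functor
$$(f_2)^\bullet_\co\circ\sF\circ(f_1)_\cob:\Dmod(Z_1)\to\Dmod(Z_2)$$
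has kernel $(f_1\times f_2)^!(\CQ_\sF)[-2d_2]$, by Proposition~\ref{p:compare}(a).

The functor $(f_2)^\bullet_\co$ has the continuous right adjoint $(f_2)_\cob$. By Lemma~\ref{l:dagger}(b), the above kernel is compact,
so $\CQ_\sF$ is coherent. By the same lemma, its Verdier dual is the kernel of $f_1^\bullet\circ\sF^\dagger\circ(f_2)_\cob$, which is
$(f_1\times f_2)^!(\CP)[-2d_1]$. That is,
$$\Ve\bigl((f_1\times f_2)^!\CQ_\sF\bigr)\simeq(f_1\times f_2)^\bullet(\CP).$$
By Sect.~\ref{sss:coherence} these isomorphisms are compatible with maps of charts. Hence $\CP\simeq\Ve(\CQ_\sF)$.
\end{proof}

\sssec{Proof of Theorem~\ref{t:main}}

The implication (i) $\Rightarrow$ (ii) follows from Theorem~\ref{t:Artin} and Lemma~\ref{l:Verdier}. The implication (ii) $\Rightarrow$ (iii) is clear.

Assume (iii). The target of $\sF$ need not be dualizable, so we first restrict to a chart $f:Z\to\CX_2$. By Proposition~\ref{p:compare}(a),
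$$\sF^R\circ f_\cob\simeq(f^\bullet_\co\circ\sF)^R.$$
This functor becomes continuous after composing with $\psId_{\CX_1}$. Since $\Dmod(Z)$ is dualizable, Theorem~\ref{t:Artin} applied to
$f^\bullet_\co\circ\sF$ shows that $\sF^R\circ f_\cob$ is continuous.

By \eqref{e:charts}, the functors $\sF^R\circ f_\cob$ assemble into a continuous functor
$$\sG:\Dmod(\CX_2)_\co\to\Dmod(\CX_1)_\co,\qquad \sG\circ f_\cob=\sF^R\circ f_\cob.$$
The counits $\sF\circ\sF^R\circ f_\cob\to f_\cob$ assemble into a map $\sF\circ\sG\to\Id$. Let $e:\sG\to\sF^R$ be its adjoint.

By construction, $e$ is an isomorphism on all objects $f_\cob(\CN)$. These generate $\Dmod(\CX_2)_\co$, and $\psId_{\CX_1}(e)$ is a map between continuous functors.
So $\psId_{\CX_1}(e)$ is an isomorphism. By Theorem~\ref{t:Artin}, $\sF$ is locally compact and $\kappa$ is an isomorphism.
Proposition~\ref{p:unit} now gives (i). \qed

\ssec{Two consequences}

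\sssec{}

For smooth varieties, the converse gives a test for the preservation of compactness that involves one object.

\begin{cor}
Let $X_1$ be a smooth separated scheme of dimension $n_1$, and let $X_2$ be smooth and affine. Let $\sF:\Dmod(X_1)\to\Dmod(X_2)$ have a coherent kernel $\CQ$.
Then $\sF$ preserves compactness if and only if the map
$$\kappa:\sF^R(\on{D}_{X_2})[-2n_1]\to\sF_{X_2\to X_1,\Ve(\CQ)}(\on{D}_{X_2})$$
is an isomorphism.
\end{cor}

\begin{proof}
The category $\Dmod(X_1)$ is smooth, with $\psId_{X_1}\simeq\Id[-2n_1]$. The object $\on{D}_{X_2}$ is a compact generator of $\Dmod(X_2)$.
Apply Theorem~\ref{t:general}(a) and (c), with $I$ a point.
\end{proof}

\sssec{}

When the source is QCA, the adjoint itself is given by a Verdier dual kernel, whether or not $\psId_{\CX_1}$ is invertible.

\begin{cor} \label{c:formula}
In the situation of Theorem~\ref{t:main}, let $\CX_1$ be QCA and let $\sF^R$ be continuous. Set $\sF':=\sF\circ\psId_{\CX_1}$.
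Then $\CQ_{\sF'}$ is coherent, and the kernel of $\sF^R$ is $\Ve(\CQ_{\sF'})$.
\end{cor}

\begin{proof}
Let $f:Z\to\CX_1$ be a chart with graph $\gamma$. By base change, the kernel of $\psId_{\CX_1}\circ f_\bullet$ is a shift of $\gamma_!(k_Z)$. This object
is compact because $\gamma^!$ is continuous. So $\psId_{\CX_1}$ is locally compact.

By Lemma~\ref{l:Verdier}, the kernel of $(\psId_{\CX_1})^\dagger$ is $(\Delta_{\CX_1})_\bullet(\omega_{\CX_1})$, so this functor is the identity.
By Lemma~\ref{l:dagger}(b), $\sF'$ is locally compact and $(\sF')^\dagger\simeq\sF^R$. Now apply Lemma~\ref{l:Verdier} to $\sF'$.
\end{proof}

\section{An object killed by the pseudo-identity functor} \label{s:example}

\ssec{Statement of the result}

\sssec{}

For $n\geq1$, let $T_n\simeq\BG_m^{n-1}$ be the kernel of the product map $\BG_m^n\to\BG_m$, and set $\CX_n:=\BA^n/T_n$.
The open substack $\{x_{n+1}\neq0\}$ of $\CX_{n+1}$ identifies with $\CX_n$. Let
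$$\CX:=\bigcup_n\CX_n.$$
This is a smooth algebraic stack of dimension $1$ with affine diagonal.

\begin{thm} \label{t:example} \hfill

\smallskip

\noindent{\em(a)} There is a non-zero object $\CM\in\Dmod(\CX)_\co$ with $\psId_\CX(\CM)=0$ and $\Pi_\CX(\CM)=0$.

\smallskip

\noindent{\em(b)} There are a DG category $\bC$ and a continuous functor $\sF:\Dmod(\CX)_\co\to\bC$ that satisfies conditions {\em(ii)} and {\em(iii)} of
Theorem~\ref{t:Artin}, but not condition {\em(i)}.
\end{thm}

A non-zero object killed by $\Pi$ is constructed for $\on{Bun}_G$ in \cite[Sect. 7.7]{Ga}. That object is not killed by $\psId$.

\ssec{A calculation on $\CX_n$}

\sssec{}

The product of the coordinates is a function $t:\CX_n\to\BA^1$, and $t$ is an isomorphism over $\BG_m$.
Let $j_n:\BG_m\hookrightarrow\CX_n$ be the resulting open embedding, and put
$$\CA_n:=(j_n)_!(k_{\BG_m})\in\Dmod(\CX_n).$$
We write $j$ for $j_1:\BG_m\hookrightarrow\BA^1$. The $\bullet$-pullback of $\CA_n$ to $\BA^n$ is $(j_!k_{\BG_m})^{\boxtimes n}$.

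Since $T_n$ is connected, pullback to $\BA^n$ embeds the heart of $\Dmod(\CX_n)$ fully faithfully into a shift of the heart of $\Dmod(\BA^n)$.
We use this to identify objects and to construct maps.

\begin{lem} \label{l:calc}
We have $j_n^\bullet\circ\psId_{\CX_n}\simeq j_n^\bullet[-2]$ and $\psId_{\CX_n}(\CA_n)\simeq\CA_n[-2]$.
\end{lem}

\begin{proof}
The graph $\gamma:\BG_m\to\BG_m\times\CX_n$ of $j_n$ is a closed embedding: it is the locus of pairs $(s,x)$ with $t(x)=s$. So the restriction of
$(\Delta_{\CX_n})_!(k_{\CX_n})$ to $\BG_m\times\CX_n$ is
$$\gamma_!(k_{\BG_m})\simeq\gamma_\bullet(\omega_{\BG_m})[-2].$$
Reading this kernel in the two directions, we get
\begin{equation} \label{e:separated}
j_n^\bullet\circ\psId_{\CX_n}\simeq j_n^\bullet[-2]\quad\text{and}\quad\psId_{\CX_n}\circ\,(j_n)_\bullet\simeq(j_n)_\bullet[-2].
\end{equation}

The stack $\CX_n$ is a vector bundle over $\on{pt}/T_n$. Inversion on $T_n$ identifies the total space of the dual bundle with $\CX_n$.
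So the Fourier--Deligne transform, normalized to be t-exact, is a self-equivalence $\Phi$ of $\Dmod(\CX_n)$.

On $\BA^1$, the Fourier transform exchanges the modules $\on{D}/\on{D}\partial x$ and $\on{D}/\on{D}x\partial$. These are the $\bullet$-extension and the
$!$-extension of $\mathcal O_{\BG_m}$. Taking external products, we find $\Phi((j_n)_\bullet k_{\BG_m})\simeq\CA_n$.

For a QCA stack, the pseudo-identity functor depends only on the DG category of D-modules \cite[Sect. 5.2.1 and Lemma 6.1.7]{Ga}.
Hence it commutes with $\Phi$. The formula for $\psId_{\CX_n}(\CA_n)$ now follows from the second isomorphism in \eqref{e:separated}.
\end{proof}

\ssec{Proof of Theorem~\ref{t:example}}

\sssec{Construction of $\CM$}

The $\delta$-module at $0\in\BA^1$ is a quotient of $j_\bullet k_{\BG_m}[1]$ and a submodule of $j_!k_{\BG_m}[1]$. This gives a map
$$\nu:j_\bullet k_{\BG_m}\to j_!k_{\BG_m},$$
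which is non-zero but vanishes on $\BG_m$.

The direct image of $\CA_n$ to $\CX_{n+1}$ pulls back to $(j_!k_{\BG_m})^{\boxtimes n}\boxtimes j_\bullet k_{\BG_m}$ on $\BA^{n+1}$.
So $\id\boxtimes\,\nu$ defines a map $\nu_n$ from this direct image to $\CA_{n+1}$.

By Sect.~\ref{sss:opens}, $\Dmod(\CX)_\co\simeq\colim_n\Dmod(\CX_n)$. Let $\CM_n$ be the image of $\CA_n$ in this colimit. The maps $\nu_n$
give maps $\CM_n\to\CM_{n+1}$, and we set
$$\CM:=\colim_n\CM_n.$$

\sssec{The object $\CM$ is non-zero}

Consider the composite $\CM_1\to\CM_n$. After applying $\Pi_\CX$ and pulling back to $\BA^n$, it becomes $\id\boxtimes\,\nu^{\boxtimes(n-1)}$, which is non-zero.
Since $\CX_1=\BA^1$ is an affine scheme, $\CM_1$ is compact by Proposition~\ref{p:hol}. Hence the map $\CM_1\to\CM$ is non-zero.

\sssec{The object $\CM$ is killed}

The restriction of $(\Delta_\CX)_!(k_\CX)$ to $\CX_n\times\CX_n$ is $(\Delta_{\CX_n})_!(k_{\CX_n})$.
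Fix $r\geq 1$. For $n\geq r$, Lemma~\ref{l:calc} gives
$$\psId_\CX(\CM_n)|_{\CX_r}\simeq\psId_{\CX_n}(\CA_n)|_{\CX_r}\simeq(j_r)_!(k_{\BG_m})[-2].$$
A map out of this object is determined by its restriction to $\BG_m$.

The transition map from the $n$-th term to the next is the restriction of $\psId_{\CX_{n+1}}(\nu_n)$. By Lemma~\ref{l:calc}, on $\BG_m$ it equals
$j_{n+1}^\bullet(\nu_n)[-2]=0$. So the transition maps vanish on $\CX_r$ for all $n\geq r$, and $\psId_\CX(\CM)|_{\CX_r}=0$.
As $r$ is arbitrary, $\psId_\CX(\CM)=0$.

We also have $\Pi_\CX(\CM_n)|_{\CX_r}\simeq(j_r)_!(k_{\BG_m})$ for $n\geq r$. The same argument then gives $\Pi_\CX(\CM)=0$. This proves (a).

\sssec{Proof of point (b)}

Let $\bC$ be the quotient of $\Dmod(\CX)_\co$ by the full cocomplete DG subcategory generated by $\CM$, and let $\sF$ be the quotient functor.
Then $\sF^R$ is fully faithful, and its essential image is the right orthogonal $\CM^\perp$.

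By (a), $\psId_\CX\simeq\sB\circ\sF$ for a continuous functor $\sB$. So $\psId_\CX\circ\,\sF^R\simeq\sB$ is continuous. This is condition (iii), and (ii) follows by
Theorem~\ref{t:Artin}.

For a chart $f:Z\to\CX$ and $\CN\in\Dmod(Z)$, Proposition~\ref{p:compare}(a) gives
$$\CMaps(\CM,f_\cob\CN)\simeq\CMaps(f^\bullet\Pi_\CX(\CM),\CN)=0.$$
So $\CM^\perp$ contains a family of generators of $\Dmod(\CX)_\co$. If $\sF^R$ were continuous, $\CM^\perp$ would be closed under colimits.
It would then contain $\CM$, contradicting $\CM\neq0$. \qed

\end{document}
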